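\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{TheoremIntro}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand\kk{\Bbbk}
\newcommand\rk[1]{\lvert#1\rvert}
\newcommand\rr{\mathfrak{r}}
\DeclareMathOperator\soc{soc}

\title{An elementary proof of the homological characterization of
representation-finite string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suárez-Álvarez showed that a representation-finite algebra is a string
algebra exactly when no extension of two indecomposable modules has more
than two indecomposable summands. We give a short proof that uses neither
almost split sequences nor degenerations. One implication comes from three
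explicit exact sequences, and the other from counting ranks. We also show
that the condition on extensions by itself forces finite representation type.
\end{abstract}

We work over an algebraically closed field~$\kk$, with algebras and modules
of finite dimension, and we write $\rk{M}$ for the number of indecomposable
summands of a module~$M$, counted with multiplicity.

\medskip

This note is about the following condition on an algebra:
\begin{equation}\label{eq:star}\tag{$*$}
\text{if $0\to N\to E\to M\to0$ is exact and $\rk{M}=\rk{N}=1$, then
$\rk{E}\leq2$.}
\end{equation}
Its purpose is to give a simpler proof of the main result of~\cite{SA}.

\begin{TheoremIntro}[Suárez-Álvarez]\label{thm:main}
Let $A$ be an algebra of finite representation type. Then $A$ satisfies
\eqref{eq:star} if and only if it is a string algebra.
\end{TheoremIntro}

In~\cite{SA} the sufficiency of~\eqref{eq:star} is deduced from a theorem of
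Auslander and Reiten on uniserial functors \cite[Theorem~4.6]{AR} and from
the work of Skowroński and Waschbüsch on biserial algebras~\cite{SW}. It also
follows from the known characterization of representation-finite string
algebras by their almost split sequences, recalled for example in~\cite{BHK}.
The necessity is obtained in~\cite{SA} from Riedtmann's work on
degenerations~\cite{Riedtmann} and from Butler and Ringel's description of
the almost split sequences of a string algebra~\cite{BR}.

I use none of those results. In Section~\ref{sect:sufficiency} the
sufficiency is proved from scratch, by applying~\eqref{eq:star} to three
sequences built from local modules. In Section~\ref{sect:ranks} the necessity
is reduced to the fact that the rank of a block triangular matrix is at least
the sum of the ranks of its diagonal blocks. The only outside input, apart
from textbook generalities, is the list of the indecomposable modules over a
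string algebra, on which the earlier proof also rests. The formula that
expresses the number of summands in terms of ranks is not new: see the
introduction of~\cite{Rutscho} and \cite[Lemma~5.7]{GLS}.

\medskip

The argument for sufficiency makes no use of the representation type, and a
short supplement removes that hypothesis altogether.

\begin{TheoremIntro}\label{thm:general}
An arbitrary algebra satisfies~\eqref{eq:star} if and only if it is a string
algebra of finite representation type.
\end{TheoremIntro}

The supplement is in Section~\ref{sect:bands} and is not needed for
Theorem~\ref{thm:main}. It says that $\rk{E}$ is unbounded, for extensions of
indecomposable modules, over every string algebra of infinite type. This was
proved in~\cite{SA} for non-domestic algebras and left open there for
domestic ones.

\bigskip

\noindent\textit{Conventions.} Modules are right modules and paths are read
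from left to right. All our statements are Morita invariant, so we take $A$
to be basic; simple modules then have dimension~$1$. We let $J$ be the
radical of~$A$, $Q$ its quiver, and $e_i$ the primitive idempotent at the
vertex~$i$. A module~$Y$ is \emph{local} if $Y/YJ$ is simple. Such a module
is indecomposable, and its proper submodules lie in~$YJ$.

\section{From extensions to a string presentation}
\label{sect:sufficiency}

Recall that $A$ is a \emph{string algebra} if $A\cong\kk Q/I$ for an
admissible ideal~$I$ such that the following conditions hold.
\begin{enumerate}[label=(S\arabic*), ref=(S\arabic*), leftmargin=4em]
\item\label{S1} At most two arrows start, and at most two end, at any vertex.
\item\label{S2} Each arrow begins at most one, and ends at most one, path of
length~$2$ that is not in~$I$.
\item\label{S3} The ideal $I$ is spanned by paths.
\end{enumerate}

In the three lemmas below we assume that $A$ satisfies~\eqref{eq:star}.
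Duality shows that $A^{\mathrm{op}}$ then does too, so the lemmas also hold
with left and right interchanged. The first one extends the argument used for
\ref{S1} in~\cite{SA}. Its construction is akin to those of Jans~\cite{Jans}
and Ringel~\cite{Ringel} for non-distributive algebras.

\begin{Lemma}\label{lem:three}
For every two-sided ideal $H\subseteq J$ and every vertex~$i$, the semisimple
module $e_iH/e_i(JH+HJ)$ has at most two maximal submodules. In particular,
it has length at most~$2$ and no repeated simple summand.
\end{Lemma}

\begin{proof}
Suppose that $W=e_iH$ has three distinct maximal submodules $L_1$, $L_2$,
$L_3$ containing~$e_iJH$. Let $X_k$ be the quotient of~$e_iA$ by a submodule
that is maximal among those meeting~$W$ exactly in~$L_k$, and let $x_k\in
X_k$ be the class of~$e_i$. Then $X_k$ is local, its socle is the simple
module $S_k=x_kW\cong W/L_k$, and $X_kJW=0$. Put $E=X_1\oplus X_2\oplus X_3$
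and
\[
K=\{\,c_1x_1+c_2x_2+c_3x_3 : c_k\in\kk,\ c_1+c_2+c_3=0\,\}+EJ.
\]
This is a submodule of~$E$ with simple quotient. We will contradict
\eqref{eq:star} by showing that it is indecomposable.

If $x\in K$ has coefficients $c_1$, $c_2$, $c_3$ and $w\in W$, then
$xw=\sum_kc_kx_kw$ lies in $\soc E$. When $c_k$ and~$c_l$ are non-zero and
$k\neq l$, the space $xW$ projects onto $S_k\oplus S_l$, because $L_k+L_l=W$.
Taking $x=x_1-x_2$ and $x=x_2-x_3$ we see that $KW=\soc E$, which has
dimension~$3$. Moreover, no element of~$K$ has exactly one non-zero
coefficient, so for $x\in K$ either $xW=0$ or $\dim xW\geq2$.

Now let $K=K'\oplus K''$ with both summands non-zero. Each of them meets
$\soc E=K'W\oplus K''W$ non-trivially, so $K'W$ and $K''W$ are non-zero. Both
then have dimension at least~$2$, which is impossible.
\end{proof}

The next lemma is Kupisch's observation on distributive algebras
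\cite[Satz~1.1]{Kupisch}, in the form in which we need it.

\begin{Lemma}\label{lem:lifts}
If $a,b\in e_iJe_j\setminus J^2$, then $Aa=Ab$ or $aA=bA$.
\end{Lemma}

\begin{proof}
View $M=e_iJe_j$ as a bimodule over $e_iAe_i$ and~$e_jAe_j$, and let $\rr$
and~$\rr'$ be the radicals of these algebras. For each sub-bimodule~$N$
of~$M$, Lemma~\ref{lem:three} with $H=ANA$ gives $\dim N/(\rr N+N\rr')\leq1$.
Apply this to $N=\rr M+M\rr'$: by Nakayama's lemma, $N$ equals $\rr M$
or~$M\rr'$. Suppose that $N=\rr M$. The same inequality, applied to~$M$, now
says that $\dim M/\rr M\leq1$. Neither $a$ nor~$b$ is in $\rr M\subseteq
J^2$, so each of them generates $M$ as a left $e_iAe_i$-module, and $Aa=Ab$.
If $N=M\rr'$, we find in the same way that $aA=bA$.
\end{proof}

\begin{Lemma}\label{lem:uniserial}
Each module $e_iJ$ is a direct sum of uniserial modules.
\end{Lemma}

\begin{proof}
Let $U$ be an indecomposable summand of~$e_iJ$. Dividing $e_iA$ by a
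complement of~$U$ in~$e_iJ$, we obtain a local module~$Y$ with $YJ=U$. The
inclusions and projections give, with one change of sign, an exact sequence
\[
0\longrightarrow U\longrightarrow Y\oplus U/UJ\longrightarrow Y/UJ
\longrightarrow0
\]
whose ends are indecomposable. By~\eqref{eq:star} the module $U/UJ$ is
simple, that is, $U$ is local.

Suppose that $U$ is not uniserial. Then some $YJ^n$ is neither zero nor
local, and the least such~$n$ is at least~$2$. Replacing $Y$ by a quotient
of~$YJ^{n-2}$, we may assume that $Y$ and $L=YJ$ are local and that
$LJ=S\oplus T$ with $S$ and~$T$ simple. Every submodule of~$Y$ other than $Y$
and~$L$ then lies in $LJ=YJ^2=\soc Y$. Consider the exact sequence
\[
0\longrightarrow L\longrightarrow Y\oplus L/S\oplus L/T\longrightarrow
C\longrightarrow0
\]
in which the first map is the diagonal one. Here $\dim C=4+2+2-3=5$, and it
is enough to show that $C$ is indecomposable, contrary to~\eqref{eq:star}.

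Since $L\to L/S\oplus L/T$ is injective, $Y$ embeds in~$C$, with
codimension~$1$. It is not a direct summand. Indeed, a retraction $C\to Y$
would give a map $L/S\oplus L/T\to Y$ whose image contains~$L$, whereas the
images of the $2$-dimensional modules $L/S$ and~$L/T$ must lie in~$LJ$.
Therefore every simple submodule of~$C$ is in~$Y$, and $\soc C=YJ^2\subseteq
CJ^2$. It follows that every non-zero summand $C'$ of~$C$ has $C'J^2\neq0$,
and so $\dim C'\geq3$. There is no room for two of them.
\end{proof}

It remains to choose the generators of~$A$ well. A choice of this kind is
also made in~\cite{SW}, for distributive biserial algebras.

\begin{Proposition}\label{prop:string}
An algebra that satisfies~\eqref{eq:star} is a string algebra.
\end{Proposition}

\begin{proof}
Lemma~\ref{lem:three} with $H=J$ and its left-hand version show that $Q$
satisfies~\ref{S1} and has no parallel arrows. Call any element of
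$e_iJe_j\setminus J^2$ a \emph{lift} of the arrow $i\to j$. Choosing a lift
of each arrow gives a surjection $\kk Q\to A$ with admissible kernel. We
claim that, for any choice of lifts~$b$ of the arrows starting at~$i$,
\begin{equation}\label{eq:direct}
e_iJ=\bigoplus\nolimits_b bA\qquad\text{and each $bA$ is uniserial.}
\end{equation}
By Lemma~\ref{lem:uniserial} this is true for one choice. By
Lemma~\ref{lem:lifts}, two lifts of an arrow generate the same right ideal or
have the same right annihilator, so the isomorphism class of~$bA$ does not
depend on the choice. The modules $bA$ always have sum~$e_iJ$, and counting
dimensions shows that this sum is direct. The left-hand version
of~\eqref{eq:direct} holds as well.

Fix a vertex. Choose lifts $a_k$ of the arrows that end there and,
independently, lifts $b_l$ of those that start there, with $k,l\in\{1,2\}$.
We can arrange that
\begin{equation}\label{eq:diagonal}
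a_kb_l=0\quad\text{whenever $k\neq l$.}
\end{equation}
To see this, we may assume that some product $a_kb_l$ is non-zero. Let $J^n$
be the highest power of~$J$ containing all of these products, and number the
lifts so that $a_1b_1\notin J^{n+1}$. If there is a lift~$b_2$, then
$a_1b_1\notin a_1b_2J$ and, as $a_1A$ is uniserial, $a_1b_2=a_1b_1x$ for
some~$x$. We can take $x\in e_jAe_{j'}$, where $j$ and~$j'$ are the targets
of $b_1$ and~$b_2$. These are distinct, so $x\in J$, and we may replace $b_2$
by the lift $b_2-b_1x$. Symmetrically, if there is a lift~$a_2$, then
$a_2b_1=ya_1b_1$ for a suitable $y\in J$, and we replace $a_2$ by $a_2-ya_1$.
Now \eqref{eq:diagonal} holds.

After doing this at every vertex, we have two lifts of each arrow~$\alpha$,
loops included: one, $\alpha'$, chosen at its source, and one, $\alpha''$,
chosen at its target. By Lemma~\ref{lem:lifts}, one of the two, which we
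call~$\bar\alpha$, satisfies both $\bar\alpha A=\alpha'A$ and
$A\bar\alpha=A\alpha''$. Let $I$ be the kernel of the surjection $\kk Q\to A$
given by the lifts~$\bar\alpha$. For each path $\alpha\beta$ of length~$2$ we
have $A\bar\alpha\bar\beta A=A\alpha''\beta'A$, so \ref{S2} follows
from~\eqref{eq:diagonal}.

Finally, by~\ref{S2} the paths outside~$I$ that begin with a given
arrow~$\beta$ are initial segments of a single path. Their images
$p_1,\dots,p_m\in\bar\beta A$, listed by increasing length, are linearly
independent, because $p_{k+1}\in p_kJ$ and $p_k\notin p_kJ$. In view
of~\eqref{eq:direct}, the images of all the paths outside~$I$ are linearly
independent. This is~\ref{S3}.
\end{proof}

\begin{Remark}
The choice of lifts cannot be skipped. Take arrows $\alpha\colon1\to2$,
$\varepsilon\colon2\to2$ and $\beta\colon2\to3$. The relations
$\varepsilon^2$ and~$\alpha\beta$ define a string algebra of finite type. The
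substitution $\beta\mapsto\beta-\varepsilon\beta$ presents the same algebra
by $\varepsilon^2$ and $\alpha\beta-\alpha\varepsilon\beta$, and then
\ref{S2} fails. Thus \cite[Proposition~2]{SA}, which is stated for an
arbitrary presentation, should be read as a statement about a suitable one.
\end{Remark}

\section{Ranks and the number of summands of a module}
\label{sect:ranks}

Let $A=\kk Q/I$ with $(Q,I)$ satisfying \ref{S1}--\ref{S3}. A \emph{word} of
length $n\geq0$ is a walk $w=l_1\cdots l_n$ in~$Q$, made of arrows and formal
inverses of arrows, in which no letter is followed by its inverse and no
subwalk is a path in~$I$ or the inverse of one. A word of positive length is
\emph{cyclic} if all its powers are words. The \emph{string module} $M(w)$
has a basis $z_0,\dots,z_n$, placed at the successive vertices of~$w$, on
which an arrow~$\alpha$ acts by
\begin{equation}\label{eq:action}
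z_{k-1}\alpha=z_k\ \text{ if $l_k=\alpha$},\qquad
z_k\alpha=z_{k-1}\ \text{ if $l_k=\alpha^{-1}$},
\end{equation}
and by zero in all other cases. We use the following part of the
classification of the indecomposable $A$-modules \cite[Section~3]{BR}, which
goes back to Gel'fand and Ponomarev~\cite{GP}.
\begin{quote}\itshape
String modules are indecomposable. If there is no cyclic word, every
indecomposable module is a string module. If there is one, $A$ has infinite
representation type.
\end{quote}

\begin{Proposition}\label{prop:subadditive}
If $A$ is a string algebra of finite representation type, then
$\rk{E}\leq\rk{N}+\rk{M}$ for every exact sequence $0\to N\to E\to M\to0$ of
$A$-modules.
\end{Proposition}

\begin{proof}
We claim that for every module~$X$
\begin{equation}\label{eq:count}
\rk{X}=\dim X-\sum_{\alpha}\dim X\alpha,
\end{equation}
the sum being over the arrows of~$Q$. Both sides are additive on direct sums,
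so we may take $X=M(w)$ with $w$ a word of length~$n$. Each occurrence of
$\alpha$ or~$\alpha^{-1}$ in~$w$ contributes a basis vector to~$X\alpha$, and
these vectors are distinct because $\alpha\alpha^{-1}$ does not occur in~$w$.
The right-hand side of~\eqref{eq:count} is therefore $(n+1)-n=1$, as claimed.

For each arrow~$\alpha$, the map $E\alpha\to M\alpha$ is surjective and
vanishes on~$N\alpha$, so $\dim E\alpha\geq\dim N\alpha+\dim M\alpha$. Since
$\dim E=\dim N+\dim M$, the result follows from~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\eqref{eq:star} is sufficient by Proposition~\ref{prop:string} and
necessary by Proposition~\ref{prop:subadditive}.
\end{proof}

\begin{Remark}
Ranks cannot increase under degeneration. Formula~\eqref{eq:count} thus also
gives \cite[Theorem~2]{SA}: over a string algebra of finite type,
$\rk{M}\leq\rk{N}$ whenever $M$ degenerates to~$N$.
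\end{Remark}

\section{Removing the hypothesis on the representation type}
\label{sect:bands}

As in the last section of~\cite{SA}, we obtain many summands from the
rotational symmetry of a power of a cyclic word. We cut the resulting module
into a simple module and a string module, rather than into two band modules,
and for this one cyclic word is enough.

\begin{Proposition}\label{prop:infinite}
Let $A$ be a string algebra of infinite representation type and let $r$ be a
positive integer that is non-zero in~$\kk$. There is an exact sequence $0\to
S\to B\to M\to0$ with $S$ simple, $M$ indecomposable and $\rk{B}\geq r$.
\end{Proposition}

\begin{proof}
There is a cyclic word. Otherwise all the indecomposable modules would be
string modules, and there would be arbitrarily long words. Fix $m\geq2$ such
that $I$ contains all paths of length~$m$. A long enough word contains two
occurrences of some subword of length~$m$. The segment from the start of the
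first to the start of the second is then cyclic after all, because every
subwalk of length~$m$ of its powers occurs in the given word.

Let $w$ be a cyclic word of length~$n$, and index the letters~$l_k$ of~$w^r$
by $k\in\mathbb{Z}/rn$. The rule~\eqref{eq:action} defines an $A$-module~$B$
with basis $(z_k)_{k\in\mathbb{Z}/rn}$, since all powers of~$w$ are words.
The shift $z_k\mapsto z_{k+n}$ is an automorphism of~$B$. It is
diagonalizable and has all the $r$th roots of unity as eigenvalues, so
$\rk{B}\geq r$.

As $I$ is admissible, $w$ involves both arrows and inverses of arrows. Hence
there is a~$k$ such that $l_k$ is an arrow and $l_{k+1}$ is the inverse of
one. Then $S=\kk z_k$ is a simple submodule of~$B$, and $B/S$ is the string
module of the word $l_{k+2}\cdots l_{k+rn-1}$ of length $rn-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
An algebra satisfying~\eqref{eq:star} is a string algebra by
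Proposition~\ref{prop:string}, and it has finite type by
Proposition~\ref{prop:infinite} with $r=3$ or $r=4$. The converse is part of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
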